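\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{font=\normalfont,label=(\roman*)}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\title{Switches for right-resolvers and the $O(G)$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a partial answer to the $O(G)$ conjecture of Ashley, Marcus, and Tuncel, which generalises the road colouring theorem to graphs of nonconstant out-degree.
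To a strongly connected graph $G$ we associate an integer $P(G)$, which counts blocks of equal-mass partitions and does not depend on a colouring.
We prove the conjecture when $P(G)\le 1$.
For an arbitrary $G$, we show that every minimal synchronizing factor is bunchy or has fewer than $P(G)^2$ forks.
The proof rests on a Littlewood--Offord bound for colourings without stable pairs.
We also show that the bunchy factor conjecture is equivalent to a road colouring problem with one prescribed colour, and solve that problem when the prescribed colour has at most three periodic points.
The general conjectures are not proved here.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the synchronization of finite directed graphs whose out-degree is allowed to vary.
We study what happens to a colouring when the labels of two edges at a single state are exchanged, and we prove that a given obstruction to synchronization survives only a small proportion of such changes.
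This gives new cases of the $O(G)$ conjecture, and a bound on the failure of the bunchy factor conjecture for every graph.

The \emph{road problem} of Adler, Goodwyn, and Weiss \cite{AGW} asked whether every strongly connected aperiodic graph of constant out-degree can be coloured so as to become a synchronizing automaton.
Friedman \cite{Friedman} weighted the states by the stationary distribution and showed that the largest synchronizable sets partition the states into pieces of equal weight.
Culik, Karhum\"aki, and Kari \cite{CKK} reduced the problem to finding one colouring with a \emph{stable pair}.
Kari \cite{Kari} found such a colouring for Eulerian graphs, and Trahtman \cite{Trahtman} found one in general.

In their classification of one-sided Markov chains, Ashley, Marcus, and Tuncel \cite[Question 4.6]{AMT} asked for more: \emph{does every strongly connected graph $G$ have a unique minimal synchronizing factor $O(G)$?}
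A positive answer, known as the $O(G)$ conjecture, would simplify their invariants and implies the road colouring theorem.
MacDonald \cite{MacDonald} formulated the \emph{bunchy factor conjecture} and showed that it implies the $O(G)$ conjecture.
She proved it for almost bunchy graphs, and for graphs whose minimal right-resolving factor is a cycle of bunches.
Morrison \cite{Morrison} treated two further classes and gave computational evidence.

The extra difficulty is that only edges lying over parallel edges of the minimal right-resolving factor can exchange labels.
The remaining edges behave like letters that cannot be changed.
We turn these edges to our advantage.
By following a suitable sequence of states in the minimal factor, which we call an \emph{outline}, one may confine all paths to a small set, and the resulting distribution on that set is the same for every colouring.
Each non-synchronizing colouring partitions this set into blocks of equal mass.
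Our main estimate says that, among the $2^k$ colourings obtained by switching at $k$ states, a given block accounts for at most $\binom{k}{\lfloor k/2\rfloor}$ of those without stable pairs.

The closest earlier idea that we know of is due to Gusev and Pribavkina \cite{GP}.
For graphs of constant out-degree, they count synchronizing colourings when Friedman's weights admit a unique equal-weight partition of a special form.
We need neither constant out-degree nor a condition on the form of the partition, and our estimate improves as the number of available switches grows.
It uses Erd\H{o}s' solution of the Littlewood--Offord problem \cite{Erdos}.

We fall short of the full conjectures.
Our hypotheses place no bound on the number of states or on the shape of the minimal factor, but they do require an outline with few blocks.

In Section~\ref{sec:prelim} we fix notation and recall what we need about stability and weights.
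Outlines and the number $P(G)$ are introduced in Section~\ref{sec:outlines}.
Section~\ref{sec:switches} contains the counting estimate, and Section~\ref{sec:OG} applies it to the $O(G)$ conjecture.
Section~\ref{sec:prescribed} treats road colourings with a prescribed colour.

\section{Right-resolvers, stability, and weights}\label{sec:prelim}

This section collects background material.
We follow the conventions of \cite{MacDonald}.
All graphs are finite, directed, and strongly connected, and have at least one edge.
Loops and parallel edges are allowed, and vertices are called \emph{states}.

\subsection{Right-resolvers}

A \emph{right-resolver} $\Psi\colon G\to H$ is a surjective graph homomorphism that maps the edges leaving each state $p$ bijectively onto the edges leaving $\Psi(p)$.
If $w$ is a path in $H$ starting at $\Psi(p)$, then $p\cdot w$ denotes the endpoint of the unique lift of $w$ starting at $p$.
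For a set $K$ of states over the endpoint of $w$, we write $Kw^{-1}=\{p: p\cdot w\in K\}$.

By \cite[Theorem 3.2 and Corollary 3.3]{AMT}, every graph $G$ has a unique minimal right-resolving factor $M=M(G)$, and all right-resolvers $G\to M$ induce the same map on states.
We call these right-resolvers the \emph{colourings} of $G$.
The \emph{fibre} over a state $i$ of $M$ is denoted by $V_i$.
If $G\to H$ is a right-resolver, then $M(H)=M(G)$ and fibres are mapped onto fibres.

\begin{defn}
A \emph{fork} is a state with two outgoing edges whose targets are distinct and lie in the same fibre.
A graph is \emph{bunchy} if it has no forks.
\end{defn}

\subsection{Stability}

Let $\Psi\colon G\to H$ be a right-resolver.
States $p,q$ with $\Psi(p)=\Psi(q)$ are \emph{stable}, written $p\sim_\Psi q$, if every path $u$ from $\Psi(p)$ has an extension $uv$ such that $p\cdot uv=q\cdot uv$.
We call $\Psi$ a \emph{synchronizer} if any two states with the same image are stable.
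In that case we write $H\le_S G$.

We use the following facts from \cite[Sections 2 and 3]{MacDonald}.

\begin{prop}\label{prop:facts}
Let $\Psi\colon G\to H$ be a right-resolver.
\begin{enumerate}
\item The partition of the states of $G$ induced by $\Psi$ determines $H$ up to isomorphism.
\item Stability is a congruence, and the quotient map $G\to G/{\sim_\Psi}$ is a synchronizer.
\item If $\Psi$ is a synchronizer and $\Delta$ is a colouring of $H$, then states with the same image under $\Psi$ are stable for $\Delta\circ\Psi$.
\item The relation $\le_S$ is a partial order on isomorphism classes of graphs.
\end{enumerate}
\end{prop}

In particular, no colouring of a $\le_S$-minimal graph has two distinct stable states.
The \emph{$O(G)$ conjecture} asserts that $\{H: H\le_S G\}$ has a unique minimal element.
The \emph{bunchy factor conjecture} asserts that this set contains a bunchy graph.
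The two are linked by the next lemma, which is due to MacDonald \cite{MacDonald}; we include a direct proof.

\begin{lemma}\label{lem:unique}
Up to isomorphism, there is at most one bunchy $\le_S$-minimal graph $H$ with $H\le_S G$.
\end{lemma}

\begin{proof}
Let $\beta$ be the smallest equivalence relation on the states of $G$ with the following property: if $p\mathrel{\beta}q$, and $x$ and $y$ are followers of $p$ and $q$ lying in a common fibre, then $x\mathrel{\beta}y$.
Given a state $p$ and the sequence $\tau$ of states visited by a path in $M$ starting below $p$, all paths from $p$ over $\tau$ end in a single $\beta$-class $[p\tau]$.
For $p,q$ in a common fibre, write $p\approx q$ if every such $\tau$ has an extension $\tau'$ with $[p\tau']=[q\tau']$.
This relation depends only on $G$.

Let $\Psi\colon G\to H$ be a synchronizer with $H$ bunchy and minimal.
If $\Psi(p)=\Psi(q)$, then $p\sim_\Psi q$.
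Every $\tau$ lifts to a path in $H$ from $\Psi(p)$, so $p\approx q$.
Conversely, $\Psi$ is constant on $\beta$-classes because $H$ is bunchy.
Hence $p\approx q$ implies that $\Psi(p)$ and $\Psi(q)$ are stable for any colouring of $H$, and minimality gives $\Psi(p)=\Psi(q)$.
Now apply Proposition~\ref{prop:facts}(i).
\end{proof}

\subsection{Weights}

Let $\pi$ be the stationary distribution of the random walk on $G$ that chooses an outgoing edge uniformly.
The \emph{weight} of $K\subseteq V_i$ is $\mu(K)=\pi(K)/\pi(V_i)$.
Every state has positive weight, and $\mu$ does not depend on a colouring.

Fix a colouring $\Phi$.
A subset of a fibre is \emph{synchronizable} if some path of $M$ maps it into a single state.
The \emph{classes} of a path $w$ are the nonempty sets of the form $\{q\}w^{-1}$.
The \emph{degree} $\deg\Phi$ is the least number of classes of a path, and a path attaining it is \emph{magic}.
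Since $M$ is strongly connected, there are magic paths starting at every state of $M$.
In particular, if $\deg\Phi=1$, then any two states in a fibre are stable.

The following is Friedman's lemma \cite{Friedman} in our setting; see also \cite{Kari}.

\begin{lemma}\label{lem:friedman}
Every synchronizable set has weight at most $1/\deg\Phi$.
If $K$ is synchronizable and has weight $1/\deg\Phi$, then the same is true of every $Kw^{-1}$.
Every class of a magic path has weight $1/\deg\Phi$.
\end{lemma}

\begin{proof}
Let $d_i$ be the out-degree of the state $i$ in $M$.
For $K\subseteq V_j$, stationarity gives
\[
\mu(K)=\sum_{i}\sum_{c\colon i\to j}\frac{\pi(V_i)}{d_i\,\pi(V_j)}\,\mu(Kc^{-1}).
\]
The coefficients are positive, and taking $K=V_j$ shows that they sum to $1$.
Let $m$ be the largest weight of a synchronizable set.
Preimages of synchronizable sets are synchronizable, so if $K$ is synchronizable of weight $m$, then so is every $Kw^{-1}$.

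Suppose that a path $w$ from $i$ has $t\ge0$ classes $C_1,\dots,C_t$ of weight $m$, and that $p\in V_i$ lies in none of them.
By strong connectedness there are a set $K$ of weight $m$ and a path $u$ with $K\cdot u=\{p\}$.
Then $C_1u^{-1},\dots,C_tu^{-1}$ and the class containing $K$ are $t+1$ distinct classes of $uw$, each of weight $m$.
Repeating this produces a path all of whose classes have weight $m$, so $1/m\ge\deg\Phi$.
On the other hand, the $\deg\Phi$ classes of a magic path have total weight $1$, and each has weight at most $m$.
Therefore $m=1/\deg\Phi$, and each of these classes has weight $m$.
\end{proof}

\section{Outlines}\label{sec:outlines}

We now introduce distributions on the fibres that can be much more concentrated than $\mu$, and that still do not depend on a colouring.

\begin{defn}
An \emph{outline} is a sequence $\sigma=(i_0,\dots,i_n)$, $n\ge0$, of states of $M$ such that the number $m_t$ of edges from $i_t$ to $i_{t+1}$ is positive for each $t<n$.
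We write $W(\sigma)$ for the set of paths of $M$ that visit exactly this sequence of states.
Define probability vectors $\nu_t$ on $V_{i_t}$ by
\[
\nu_0=\mu|_{V_{i_0}}
\qquad\text{and}\qquad
\nu_{t+1}(q)=\frac1{m_t}\sum_{p\in V_{i_t}}\nu_t(p)\,\#\{\text{edges from $p$ to $q$}\}.
\]
We call $\nu=\nu_n$ the \emph{mass} of $\sigma$, and its support $R$ the \emph{range} of $\sigma$.
\end{defn}

Thus $R$ is the set of endpoints of the paths of $G$ that lie over $\sigma$.
For every colouring and every $B\subseteq V_{i_t}$, induction on $t$ gives
\begin{equation}\label{eq:average}
\nu_t(B)=\frac{1}{|W(i_0,\dots,i_t)|}\sum_{u\in W(i_0,\dots,i_t)}\mu(Bu^{-1}).
\end{equation}

\begin{defn}
A \emph{block} of $\sigma$ is a member of a partition of $R$ into at least two sets of equal mass.
For $p\in R$, let $P(\sigma,p)$ be the number of blocks containing $p$.
We let $P(G)$ be the minimum of $P(\sigma,p)$ over all $\sigma$ and $p$, and we let $\rho(G)$ be the least size of the range of an outline.
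\end{defn}

Blocks are proper subsets of $R$, so
\begin{equation}\label{eq:Prho}
P(G)<2^{\rho(G)-1}.
\end{equation}

\begin{lemma}\label{lem:small}
We have $P(G)\le1$ in each of the following cases:
\begin{enumerate}
\item some outline gives a single state mass at least $1/2$;
\item $\rho(G)\le3$;
\item for some outline and some prime $\ell$, all masses lie in $\frac1\ell\mathbb{Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Blocks have mass at most $1/2$.
If $\nu(p)\ge1/2$, then the only possible block containing $p$ is $\{p\}$, which proves (i).
Suppose that $|R|\le3$.
A partition of $R$ into two blocks has a singleton of mass $1/2$, and then (i) applies.
If there is no such partition, then all blocks are singletons.
In case (iii) every block has mass $1/\ell$, so again all blocks are singletons.
\end{proof}

\begin{lemma}\label{lem:monotone}
If $\Psi\colon G\to H$ is a right-resolver, then $P(H)\le P(G)$.
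\end{lemma}

\begin{proof}
The map $\Psi$ carries the uniform random walk on $G$ to the one on $H$.
It therefore pushes forward the stationary distribution and each $\nu_t$.
In particular, it maps the range $R$ of an outline $\sigma$ in $G$ onto the range of $\sigma$ in $H$.
The assignment $B\mapsto\Psi^{-1}(B)\cap R$ is then an injection from the blocks containing $\Psi(p)$ to the blocks containing $p$.
\end{proof}

We next relate blocks to colourings.
Fix an outline $\sigma$ with mass $\nu$ and range $R$.

\begin{defn}
A set $A\subseteq R$ is \emph{full} for a colouring $\Phi$ if it is synchronizable for $\Phi$ and $\nu(A)=1/\deg\Phi$.
\end{defn}

\begin{lemma}\label{lem:full}
Let $\Phi$ be a colouring.
\begin{enumerate}
\item There is a partition of $R$ into $\deg\Phi$ sets that are full for $\Phi$.
\item If $A$ is full for $\Phi$ and $w\in W(\sigma)$, then $Aw^{-1}$ is synchronizable and has weight $\nu(A)$.
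\end{enumerate}
\end{lemma}

\begin{proof}
For (i), intersect $R$ with the classes $C$ of a magic path starting at $i_n$.
For $w\in W(\sigma)$ we have $(C\cap R)w^{-1}=Cw^{-1}$, and this set has weight $1/\deg\Phi$ by Lemma~\ref{lem:friedman}.
By \eqref{eq:average}, $\nu(C\cap R)=1/\deg\Phi$.

For (ii), each $Aw^{-1}$ is synchronizable, so it has weight at most $1/\deg\Phi$.
By \eqref{eq:average}, the average of these weights is $\nu(A)=1/\deg\Phi$, so all of them equal $\nu(A)$.
\end{proof}

\section{Switches}\label{sec:switches}

In this section we show that a fixed set is full for few colourings, unless those colourings have stable pairs.

\subsection{Cubes of colourings}

Fix a colouring $\Phi_0$ and distinct forks $L_1,\dots,L_k$.
At each $L_s$, choose two outgoing edges whose targets $x_s\ne y_s$ lie in a common fibre.
Their labels $a_s$ and $b_s$ under $\Phi_0$ are distinct parallel edges of $M$.
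Exchanging the two labels gives another colouring, which we call the \emph{switch} at $L_s$.
For $\eps\in\{0,1\}^k$, let $\Phi_\eps$ be obtained from $\Phi_0$ by switching at every $L_s$ with $\eps_s=1$.

\begin{defn}
We call $\eps$ \emph{unstable} if $x_s$ and $y_s$ are not stable for $\Phi_\eps$ for any $s=1,\dots,k$.
\end{defn}

Write $\kappa(k)=\binom{k}{\lfloor k/2\rfloor}$.
We use the elementary inequalities
\begin{equation}\label{eq:kappa}
\kappa(k)\kappa(l)\le\kappa(k+l)
\qquad\text{and}\qquad
\kappa(k)\le\frac{2^k}{\sqrt{k+1}}.
\end{equation}
The first follows from Vandermonde's identity, and the second from $\binom{2m}{m}\le4^m/\sqrt{3m+1}$.

Erd\H{o}s \cite{Erdos} proved that a real affine equation in $k$ unknowns, all of whose coefficients are nonzero, has at most $\kappa(k)$ solutions in $\{0,1\}^k$.
We need the following consequence.

\begin{lemma}\label{lem:LO}
Consider a finite system of real affine equations in $k$ unknowns, in which each unknown has a nonzero coefficient in at least one equation.
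The system has at most $\kappa(k)$ solutions in $\{0,1\}^k$.
\end{lemma}

\begin{proof}
A generic linear combination of the equations has all coefficients nonzero.
\end{proof}

\subsection{The counting estimate}

A long path may pass through the same fork many times, so the condition that a set be full is not linear in $\eps$.
The point of the next proof is that, when paths are read from their ends, each switch enters linearly at the first moment it has any effect.

\begin{thm}\label{thm:count}
Let $\sigma$ be an outline with range $R$, and let $A\subseteq R$.
There are at most $\kappa(k)$ unstable $\eps\in\{0,1\}^k$ such that $A$ is full for $\Phi_\eps$.
\end{thm}

\begin{proof}
Write $\sigma=(i_0,\dots,i_n)$, and let $\cE$ be the set of $\eps$ that we wish to count.

Call a path $v$ of $M$ \emph{admissible} if it is a suffix of a path in $W(\sigma)$, or has a suffix in $W(\sigma)$.
Suffixes of admissible paths are admissible.
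Put $\nu_v=\nu_{n-|v|}$ if $|v|\le n$.
If $|v|>n$, let $\nu_v$ be the restriction of $\mu$ to the fibre over the start of $v$.
Let $R_v$ be the support of $\nu_v$.
None of this depends on $\eps$.
Moreover, if $c$ is an edge and $cv$ is admissible, then $R_{cv}\cdot c\subseteq R_v$ for every colouring.

Define $g^\eps_v\colon R_v\to\{0,1\}$ to be the indicator function of $Av^{-1}\cap R_v$, computed with $\Phi_\eps$.
If $\eps\in\cE$, then
\begin{equation}\label{eq:balanced}
\sum_{p\in R_v}\nu_v(p)\,g^\eps_v(p)=\nu(A)
\qquad\text{for all admissible $v$.}
\end{equation}
For $|v|\ge n$ this follows from Lemmas~\ref{lem:full}(ii) and~\ref{lem:friedman}.
For $|v|<n$, equation \eqref{eq:average} expresses the left side as an average of weights $\mu(Aw^{-1})$ with $w\in W(\sigma)$, and Lemma~\ref{lem:full}(ii) applies again.

Say that $v$ \emph{detects} $s$ for $\eps$ if $a_sv$ is admissible, $L_s\in R_{a_sv}$, and $g^\eps_v(x_s)\ne g^\eps_v(y_s)$.
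Since $a_s$ and $b_s$ are parallel, the first two conditions are unchanged if $a_s$ is replaced by $b_s$, and they imply $x_s,y_s\in R_v$.
Let $S_m(\eps)$ be the set of $s$ detected by some path of length less than $m$.
Thus $S_0(\eps)=\varnothing$.

We first claim that if $\eps'$ agrees with $\eps$ on $S_m(\eps)$, then
\begin{equation}\label{eq:agree}
g^{\eps'}_v=g^\eps_v\quad\text{for all admissible $v$ with $|v|\le m$.}
\end{equation}
We use induction on $|v|$; the empty path is immediate.
Suppose that $cv$ is admissible, $|v|<m$, and $g_v^{\eps'}=g_v^\eps$.
For $p\in R_{cv}$, the state $p\cdot c$ is the same for both colourings, unless $p=L_s$, $c\in\{a_s,b_s\}$, and $\eps_s\ne\eps'_s$.
In that case $s\notin S_m(\eps)$, so $g^\eps_v(x_s)=g^\eps_v(y_s)$.
In either case $g^{\eps'}_{cv}(p)=g^\eps_{cv}(p)$, which proves the claim.
It follows that $S_m(\eps')=S_m(\eps)$ and $S_{m+1}(\eps')=S_{m+1}(\eps)$.

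Next, put $N=S_{m+1}(\eps)\setminus S_m(\eps)$.
We claim that, as $\eps'$ ranges over the members of $\cE$ agreeing with $\eps$ on $S_m(\eps)$, the restriction $\eps'|_N$ takes at most $\kappa(|N|)$ values.
For admissible $cv$ with $|v|=m$, equations \eqref{eq:balanced} and \eqref{eq:agree} give
\begin{equation}\label{eq:affine}
\sum_{p\in R_{cv}}\nu_{cv}(p)\,g^\eps_v(p\cdot c)=\nu(A),
\end{equation}
where $p\cdot c$ is computed with $\Phi_{\eps'}$.
A term of this sum can depend on $\eps'$ only if $p=L_s$, $c\in\{a_s,b_s\}$, and $v$ detects $s$ for $\eps$.
It then depends on $\eps'_s$ alone, and $s\in S_{m+1}(\eps)$.
The coordinates in $S_m(\eps)$ are fixed, so \eqref{eq:affine} is an affine equation in $\eps'|_N$.
Each $s\in N$ is detected by some $v$ of length $m$.
In the equation for $a_sv$, the coefficient of $\eps'_s$ is $\pm\nu_{a_sv}(L_s)\ne0$.
The claim now follows from Lemma~\ref{lem:LO}.

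We now check that every $s$ is eventually detected when $\eps\in\cE$.
Choose $w\in W(\sigma)$ and put $K=Aw^{-1}$, which is nonempty and synchronizable for $\Phi_\eps$.
Since $x_s$ and $y_s$ are not stable, there is a path $u$ such that $\{x_s\cdot u,y_s\cdot u\}$ is not synchronizable.
By strong connectedness there is $u'$ with $x_s\cdot uu'\in K$, and then $y_s\cdot uu'\notin K$.
The path $v=uu'w$ detects $s$, because $a_sv$ is admissible and $R_{a_sv}$ is a whole fibre.
So there is $m_0$ such that $S_{m_0}(\eps)=\{1,\dots,k\}$ for all $\eps\in\cE$.

To finish, we show by descending induction on $m\le m_0$ that, for every $\eps\in\cE$, at most $\kappa(k-|S_m(\eps)|)$ members of $\cE$ agree with $\eps$ on $S_m(\eps)$.
This is clear for $m=m_0$.
For $m<m_0$, all of these members have the same set $S_{m+1}$, and they fall into at most $\kappa(|N|)$ groups according to their restriction to $N$.
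By the inductive hypothesis, each group has at most $\kappa(k-|S_{m+1}(\eps)|)$ elements.
The first inequality in \eqref{eq:kappa} completes the induction, and the case $m=0$ gives $|\cE|\le\kappa(k)$.
\end{proof}

The case $k=1$ gives an exchange principle: if one set is full both before and after a switch, then one of the two colourings has a stable pair.

\begin{example}
Let $G$ have two states, with one edge from each state to each state.
Then $M$ consists of one state with two loops, both states of $G$ are forks, and each has weight $1/2$.
Two of the four colourings are synchronizing.
In the other two, both letters act by permutations, there are no distinct stable states, and each singleton is full.
So the bound $\kappa(2)=2$ is attained.
\end{example}

\begin{cor}\label{cor:proportion}
If $k\ge1$, then at most $P(G)\,\kappa(k)$ elements of $\{0,1\}^k$ are unstable.
In particular, their proportion is at most $P(G)/\sqrt{k+1}$.
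\end{cor}

\begin{proof}
Choose $\sigma$ and $p$ with $P(\sigma,p)=P(G)$.
If $\eps$ is unstable, then $\deg\Phi_\eps\ge2$.
By Lemma~\ref{lem:full}(i), some block containing $p$ is full for $\Phi_\eps$.
Apply Theorem~\ref{thm:count} to each of these blocks, and then use \eqref{eq:kappa}.
\end{proof}

\section{Minimal synchronizing factors}\label{sec:OG}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let $G$ be a strongly connected graph.
\begin{enumerate}
\item Every $\le_S$-minimal graph $H\le_S G$ is bunchy or has fewer than $P(G)^2$ forks.
In particular, $H$ has fewer than $4^{\rho(G)-1}$ forks.
\item If $P(G)\le1$, then $G$ has a unique minimal synchronizing factor $O(G)$, and $O(G)$ is bunchy.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $H$ has $k\ge1$ forks, and form a cube of colourings of $H$ using all of them.
Since $H$ is minimal, every element of $\{0,1\}^k$ is unstable.
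Corollary~\ref{cor:proportion} and Lemma~\ref{lem:monotone} give
\[
\sqrt{k+1}\le P(H)\le P(G).
\]
Together with \eqref{eq:Prho}, this proves (i).

If $P(G)\le1$, then the displayed inequality is impossible, so every minimal $H\le_S G$ is bunchy.
Such a graph exists by finiteness, and it is unique by Lemma~\ref{lem:unique}.
\end{proof}

\begin{cor}\label{cor:cases}
The $O(G)$ conjecture and the bunchy factor conjecture hold for every graph satisfying one of the conditions of Lemma~\ref{lem:small}.
In particular, they hold if, for some outline, the paths of $G$ over that outline have at most three distinct endpoints.
\end{cor}

\begin{rmk}
Part (i) of Theorem~\ref{thm:main} says nothing when $P(G)^2$ exceeds the number of states.
For a graph of constant out-degree, every outline has mass $\mu$, and $P(G)$ may be exponentially large.
So the theorem does not contain Trahtman's.
It gains most where Trahtman's argument does not apply, namely when edges that cannot be recoloured compress the fibres.
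\end{rmk}

\section{Prescribed colours}\label{sec:prescribed}

We close by showing that the whole bunchy factor conjecture is already present in automata with three letters, one of which may not be changed.

\begin{defn}
Let $\cA=(Q;f,a,b)$ be a strongly connected complete deterministic automaton with letters $f$, $a$, and $b$.
A \emph{recolouring} of $\cA$ is obtained by interchanging $qa$ and $qb$ for all $q$ in some subset of $Q$.
A recolouring is \emph{good} if $qa$ and $qb$ are stable in it for every $q\in Q$.
\end{defn}

Here two states are stable if every word extends to a word that merges them.

\begin{rmk}
Let $\beta$ be the smallest congruence of $\cA$ that identifies $qa$ with $qb$ for all $q$.
Both $\beta$ and the quotient $\cA/\beta$ are the same for all recolourings.
If some recolouring is synchronizing, then so is $\cA/\beta$.
In a good recolouring, $\beta$-equivalent states are stable, so a good recolouring is synchronizing whenever $\cA/\beta$ is.
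Thus the existence of a good recolouring is the natural road colouring theorem with the colour $f$ prescribed.
\end{rmk}

We associate a graph to $\cA$.
Let $M_0$ have states $0$ and $1$, a loop $f$ at $0$, two edges $a,b$ from $0$ to $1$, and one edge from $1$ to $0$.
The graph $G_\cA$ has states $(Q\times\{0\})\cup((Qa\cup Qb)\times\{1\})$ and edges
\[
(q,0)\to(qf,0),\qquad (q,0)\to(qa,1),\qquad (q,0)\to(qb,1),\qquad (q,1)\to(q,0).
\]
It is strongly connected and has an evident right-resolver onto $M_0$.
The two states of $M_0$ have different out-degrees, so $M_0$ is minimal and $M(G_\cA)=M_0$.
Every colouring of $G_\cA$ determines a recolouring of $\cA$.
States $(q,\iota)$ and $(q',\iota)$ are stable for the colouring if and only if $q$ and $q'$ are stable in that recolouring.

\begin{lemma}\label{lem:transfer}
If $H\le_S G_\cA$ and $H$ has $k$ forks, then $\cA$ has a recolouring in which at most $k$ stability classes contain a state $q$ with $qa$ and $qb$ not stable.
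\end{lemma}

\begin{proof}
Compose a synchronizer $\Psi\colon G_\cA\to H$ with a colouring of $H$, and take the corresponding recolouring of $\cA$.
By Proposition~\ref{prop:facts}(iii), states with the same image under $\Psi$ are stable.
If $qa$ and $qb$ are not stable, then $\Psi(qa,1)\ne\Psi(qb,1)$, so $\Psi(q,0)$ is a fork.
Different stability classes give different forks.
\end{proof}

\begin{thm}\label{thm:equivalence}
The bunchy factor conjecture holds if and only if every strongly connected automaton $(Q;f,a,b)$ has a good recolouring.
\end{thm}

\begin{proof}
The forward implication is the case $k=0$ of Lemma~\ref{lem:transfer}.

For the converse, Proposition~\ref{prop:facts} shows that it suffices to give each graph $G$ with a fork a colouring with two distinct stable states.
Fix a colouring of $G$, a fork $L$, and parallel edges $a_0,b_0$ of $M$ such that $L\cdot a_0\ne L\cdot b_0$.
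For each state $i$ of $M$, list the edges leaving $i$, other than $b_0$, as $c_{i,s}$ with $s\in\mathbb{Z}/n_i\mathbb{Z}$.
Let $Q$ be the set of pairs $(p,s)$ with $p\in V_i$ and $s\in\mathbb{Z}/n_i\mathbb{Z}$ for some $i$, and define
\[
(p,s)f=(p,s+1),\qquad
(p,s)a=(p\cdot c_{i,s},0),\qquad
(p,s)b=\begin{cases}(p\cdot b_0,0)&\text{if }c_{i,s}=a_0,\\ (p\cdot c_{i,s},0)&\text{otherwise.}\end{cases}
\]
This automaton is strongly connected because $G$ is.

Choose a good recolouring.
It amounts to exchanging the labels $a_0$ and $b_0$ at some states of $G$, and so defines a colouring $\Phi$.
Let $\{x,y\}=\{L\cdot a_0,L\cdot b_0\}$.
Every word in $f,a,b$ sends $(x,0)$ and $(y,0)$ to $(x\cdot w,s)$ and $(y\cdot w,s)$, where $w$ is a path of $M$ determined by the word and the action is that of $\Phi$.
Every path $w$ starting below $x$ arises in this way, and extending the word extends $w$.
Since $(x,0)$ and $(y,0)$ are stable in the automaton, $x$ and $y$ are stable for $\Phi$.
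\end{proof}

In this form our results need no hypothesis on the number of states, or on the maps $a$ and $b$.

\begin{thm}\label{thm:prescribed}
Let $\cA=(Q;f,a,b)$ be strongly connected, and suppose that $f$ has $\rho$ periodic points.
Then $\cA$ has a recolouring in which fewer than $4^{\rho-1}$ stability classes contain a state $q$ with $qa$ and $qb$ not stable.
If $\rho\le3$, then $\cA$ has a good recolouring.
\end{thm}

\begin{proof}
The range of the outline $(0,\dots,0)$ with $|Q|$ steps is $Qf^{|Q|}\times\{0\}$, and $Qf^{|Q|}$ is the set of periodic points of $f$.
Hence $\rho(G_\cA)\le\rho$.
Both assertions follow from Lemma~\ref{lem:transfer}, together with Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:cases}, respectively.
\end{proof}

\begin{rmk}
We do not know whether a good recolouring always exists when $f$ is a permutation, even a cyclic one.
In that case $f$ compresses nothing, and the number of blocks may be too large for Corollary~\ref{cor:proportion} to apply.
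\end{rmk}

\end{document}
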